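\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Optimal loss in the Sobolev volume estimate]{The optimal loss in the Sobolev volume estimate under negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pigola and Veronelli extended the Ledoux--Xia volume estimate to $m$-manifolds with $\Ric\geq-(m-1)G(r)$ and $b=\int_0^\infty tG<\infty$, at the price of a multiplicative factor. Later results give the factor $e^{-(m-1)b}$. We show that the optimal one is $\exp(-c\min\{\sqrt m\,b,\sqrt b,1\})$, where $c$ lies between two positive constants depending only on the Sobolev exponent. The estimate holds under a weaker curvature assumption, for which we compute the exact limit of the optimal factor as $m\to\infty$. If $G$ is non-increasing, the factor is $1-O(m^{-1/3})$ for every $b$, and this rate is optimal.
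\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete, connected Riemannian manifold of dimension $m>p>1$, and put $q=mp/(m-p)$. We are concerned with the volume of geodesic balls when $M$ carries the Euclidean-type Sobolev inequality
\begin{equation}\label{sob}
\|u\|_{L^q(M)}\leq C_M\|\nabla u\|_{L^p(M)},\qquad u\in C_c^\infty(M).
\end{equation}
Let $K=K(m,p)$ be the best constant in $\R^m$, \cite{Ta}, and set
\[
\theta=(K/C_M)^m.
\]
M. Ledoux, \cite{Le}, and C. Xia, \cite{Xia}, proved that if $\Ric\geq0$ then every geodesic ball has at least $\theta$ times the Euclidean volume. This is sharp, by work of Z. Balogh and A. Krist\'aly, \cite{BK}. Ledoux also conjectured that, for $C_M=K$, no curvature assumption is needed, \cite{Le2}.\smallskip

\noindent\textbf{Notation.} We fix $o\in M$ and write $r=\mathrm{dist}(o,\cdot)$ and $B_t=\{r<t\}$. The Euclidean ball of radius $t$ is $\B_t$, and $V$ denotes volume, so that $V(\B_t)=\omega_mt^m$. The exponents conjugate to $p,q$ are $p',q'$. Unless otherwise stated, $C$ is a positive constant which depends \emph{only on $p$} and may change from line to line.\medskip

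S. Pigola and G. Veronelli, \cite[Theorem 2]{PV}, allowed some negative curvature. For $m\geq3$ they assumed that
\begin{equation}\label{PV}
\Ric\geq-(m-1)G(r),\qquad 0\leq G\in C^0([0,\infty)),\qquad\int_0^\infty tG(t)\,dt\leq b,
\end{equation}
and obtained $V(B_t)\geq\hat C\,V(\B_t)$ with $\hat C\to\theta$ as $b\to0$; see also \cite{AX}. G. Carron, \cite{Ca2}, and Krist\'aly, \cite{Kr}, later proved that $\lim_{t\to\infty}V(B_t)/V(\B_t)\geq\theta$ whenever the limit exists. By the Bishop--Gromov theorem this gives
\[
\hat C=\theta e^{-(m-1)b}.
\]
There is also a curvature-free bound, due to K. Akutagawa, \cite{Ak}, and Carron, \cite{Ca1}. In both estimates the factor multiplying $\theta$ degenerates as the dimension grows. Our first result removes this degeneration, under an assumption weaker than \eqref{PV}.

\begin{theorem}\label{th1}
Assume \eqref{sob}. Let $G\in C^0([0,\infty))$, of any sign, and $0\leq b\leq\infty$ satisfy
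\begin{equation}\label{hyp}
\Ric(\nabla r,\nabla r)\geq-(m-1)G(r),\qquad\int_0^t\tau^2G(\tau)\,d\tau\leq bt\quad\text{for all }t>0,
\end{equation}
the first inequality being required where $r$ is smooth. Then, for all $t>0$,
\begin{equation}\label{main}
V(B_t)\geq\theta\exp\Big(-C\min\big\{\sqrt m\,b,\ \sqrt b,\ 1\big\}\Big)V(\B_t).
\end{equation}
\end{theorem}

Condition \eqref{hyp} also admits quadratic decay, $G\leq b/t^2$, and it is empty for $b=\infty$. In large dimension we can identify the constant exactly. For $0<b<\infty$, let $P_0\in(0,1)$ be the unique root of
\begin{equation}\label{P0}
P_0^p+p-1=p(1+b)P_0,
\end{equation}
put $R_0=p(1-P_0)/(1-P_0^p)$, and define
\[
\ell_p(b)=\int_{P_0}^1\Big(\frac p{1-x^p}-\frac1{1-x}\Big)dx+\frac1{1+b}\Big[\log R_0-b\log\Big(1+\frac{R_0-1}{bR_0}\Big)\Big].
\]

\begin{theorem}\label{th2}
Fix $p>1$ and $0<b<\infty$. There is a sequence $\eta_m\to0$, depending only on $p$ and $b$, such that \eqref{sob} and \eqref{hyp} imply
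\[
V(B_t)\geq\theta e^{-\ell_p(b)-\eta_m}V(\B_t)\quad\text{for all }t>0.
\]
\end{theorem}

One has $\ell_p(b)\sim\sqrt{2(p-1)b}$ as $b\to0$. For $p=2$,
\[
e^{-\ell_2(b)}=\frac{(1+P_0)^2}4\Big(\frac2{1-P_0^2}\Big)^{b/(1+b)},\qquad P_0=1+b-\sqrt{2b+b^2},
\]
which tends to $1/2$ as $b\to\infty$.

This residual loss is caused by curvature concentrated near a sphere. It disappears under a pointwise bound, which is needed only on one annulus.

\begin{theorem}\label{th3}
Assume \eqref{sob}, and let $t>0$ and $\kappa\geq1$. If $\Ric\geq-(m-1)\kappa/t^2$ on $B_{2t}\setminus B_{t/4}$, then
\[
V(B_t)\geq\theta\exp\big(-C(\kappa/m)^{1/3}\big)V(\B_t).
\]
\end{theorem}

In the usual definition of asymptotically non-negative curvature, $G$ is non-increasing. Then $t^2G(t)\leq2b$, and we may take $\kappa=1+32b$.

\begin{corollary}\label{cor}
If \eqref{sob} and \eqref{PV} hold with $G$ non-increasing, then
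\[
V(B_t)\geq\theta\exp\Big(-C\Big(\frac{1+b}m\Big)^{1/3}\Big)V(\B_t)\quad\text{for all }t>0.
\]
\end{corollary}

Thus, in this class and for any fixed $b$, the inequality conjectured by Ledoux holds up to a factor tending to $1$ with the dimension. The next result shows that our estimates are optimal, even under bounds on the sectional curvature.

\begin{theorem}\label{th4}
Let $p>1$ and $\Lambda>1$. There is $c=c(p,\Lambda)>0$ with the following property. In each case below, $\R^m$ carries a complete rotationally symmetric metric satisfying \eqref{sob} and $\Sect\geq-G(r)$, such that $V(B_t)\leq\theta e^{-D}V(\B_t)$ for some $t$.
\begin{enumerate}
\item[(i)] Given $m>p$ and $b>0$: $G$ is as in \eqref{PV}, $C_M\leq\Lambda K$, and $D=c\min\{\sqrt m\,b,\sqrt b,1\}$.
\item[(ii)] Given $m>p$ and $1\leq\kappa\leq m$: $G(t)=\kappa(1+t)^{-4}$, $C_M\leq\Lambda K$, and $D=c(\kappa/m)^{1/3}$.
\item[(iii)] Given $0<b<\infty$, $\eta>0$ and $m$ large enough: $G$ is as in \eqref{hyp} and $D=\ell_p(b)-\eta$.
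\end{enumerate}
\end{theorem}

Hence the optimal factor under \eqref{hyp} converges to $e^{-\ell_p(b)}$. In a fixed dimension, and in the smaller class \eqref{PV}, we determine its logarithm only up to constants depending on $p$. Our examples have $C_M>K$, so they do not decide Ledoux's conjecture itself.

As in \cite{Le}, \cite{Xia} and \cite{PV}, we transplant the Euclidean extremals to $M$. We use them in the dual form of \eqref{sob}, as functions of volume, and average over their scale. This is reminiscent of the IMS localization formula, \cite{CFKS}. The proof of Theorem \ref{th3} adds an idea of P. Buser, \cite{Bu}, and M. Gromov, \cite{Gr}: volume comparison from a minimizing hypersurface.

\section{Proof of the dimension-free estimate}\label{s2}

Let $E\subset M$ be compact and non-empty. Except in Section \ref{s4}, we only need $E=\{o\}$. Let $V(t)$ be the volume of $\{\mathrm{dist}(E,\cdot)\leq t\}$ and let $A=dV/dt$. Testing \eqref{sob} with cut-off functions shows that $M$ has infinite volume. By Laplacian comparison, on each compact subinterval of $(0,\infty)$ the function $e^{-ct}A$ is non-increasing for some $c$. Thus $A$ is locally bounded above and away from zero, and we may define
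\[
V(t)=\theta\omega_ms^m,\qquad y=m\log s,\qquad\rho=\frac{dt}{ds}=\frac{mV}{sA},\qquad\sigma=\frac ts.
\]
We regard $\rho$ and $\sigma$ as functions of $y\in\R$, equal to $0$ where $\theta\omega_me^y<V(0)$. A prime on a function of $y$ denotes $d/dy$. Then
\begin{equation}\label{sigma}
m\sigma'=\rho-\sigma,\qquad m(\sigma(z)-1)=\int_{-\infty}^ze^{(y-z)/m}(\rho-1)\,dy.
\end{equation}
For $E=\{o\}$ we have
\[
V(B_t)=\theta\sigma^{-m}V(\B_t)\geq\theta e^{-m(\sigma-1)}V(\B_t),
\]
so we must bound $m(\sigma-1)$ from above. Rescaling the metric preserves our assumptions and translates $y$. It is therefore enough to work at $y=0$.

Put $Z(y)=1+e^{p'y/m}$. Let $k_0$ and $k_1$ be the probability densities on $\R$ proportional to $e^yZ^{-m}$ and $e^y(Z-1)Z^{-m}$. We use $\E$ for the mean over the values of $Z$, distributed according to $k_0$. Euler's Beta integral gives, for integers $n<m/p$,
\begin{equation}\label{mom}
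\E Z^n=\prod_{i=1}^n\frac{m-i}{m/p-i}.
\end{equation}
In particular, $\E|Z-p|^n\to0$ as $m\to\infty$, for every $n\geq1$.

\begin{lemma}\label{lem}
Assume \eqref{sob}. For every $z\in\R$,
\begin{equation}\label{avg}
\int\rho(y)k_1(y-z)\,dy\leq1,\qquad\int\sigma(y)k_1(y-z)\,dy\leq1.
\end{equation}
For every bounded Lipschitz function $\chi\geq0$ on $\R$,
\begin{equation}\label{hardy}
\int(\rho\chi)^{p'}dy\leq\int\E|\chi+Z\chi'|^{p'}dy.
\end{equation}
Finally, let $j=\max\{2,p'\}$ and $m\geq m_0(p)$. If $w\in W^{1,2}(\R)$, $0\leq w\leq1$ and $|w'|\leq1$, then
\begin{equation}\label{lin}
\int(\rho-1)w^j\,dy\leq C\int(w')^2\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Norms of functions of $s$ refer to $d\mathfrak m=m\omega_ms^{m-1}ds$. Let $U(s)$ be Lipschitz with bounded support, with $U_s$ compactly supported in the range $t>0$. Viewing $U$ as a function on $M$, we get from \eqref{sob} that $\|U\|_q\leq K\|U_s/\rho\|_p$. If $X(s)$ is locally Lipschitz, $X=O(s)$ at $0$, and $\mathcal DX=X_s+(m-1)X/s$, then
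\[
\Big|\int XU_s\,d\mathfrak m\Big|=\Big|\int U\,\mathcal DX\,d\mathfrak m\Big|\leq K\|\mathcal DX\|_{q'}\|U_s/\rho\|_p.
\]
Since $U_s$ is arbitrary,
\begin{equation}\label{dual}
\|\rho X\|_{p'}\leq K\|\mathcal DX\|_{q'}.
\end{equation}

Consider
\[
X_0=s(1+s^{p'})^{-m/p'},\qquad\mathcal DX_0=m(1+s^{p'})^{-m/p'-1}.
\]
These are multiples of $|\varphi_s|^{p-1}$ and $\varphi^{q-1}$, where $\varphi=(1+s^{p'})^{1-m/p}$ is the Euclidean extremal. By the equality case of H\"older's inequality, $\|X_0\|_{p'}=K\|\mathcal DX_0\|_{q'}$. The same identity holds for $X_z(s)=X_0(e^{-z/m}s)$. Moreover,
\[
\mathcal D(\chi X_z)=\big(\chi+Z(y-z)\chi'\big)\mathcal DX_z.
\]
After normalization, the measures $X_z^{p'}d\mathfrak m$ and $(\mathcal DX_z)^{q'}d\mathfrak m$ become $k_1(y-z)dy$ and $k_0(y-z)dy$. We apply \eqref{dual} to $\chi X_z$ and use Jensen's inequality, noting that $q'<p'$. This gives
\[
\int(\rho\chi)^{p'}k_1(y-z)\,dy\leq\int|\chi+Z(y-z)\chi'|^{p'}k_0(y-z)\,dy.
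\]
The choice $\chi=1$ yields the first part of \eqref{avg}. The second follows because, by \eqref{sigma}, $\sigma$ is an average of translates of $\rho$. Integration in $z$ yields \eqref{hardy}.

For \eqref{lin}, take $\chi=w^{j/p'}$ in \eqref{hardy} and use \eqref{mom} together with
\[
\rho^{p'}\geq1+p'(\rho-1),\qquad|1+x|^{p'}\leq1+p'x+C(x^2+|x|^j).
\]
The term linear in $\chi'$ is a multiple of $(w^j)'$ and integrates to zero. The remainder is at most $C(w^{j-2}(w')^2+|w'|^j)\leq C(w')^2$.
\end{proof}

Now let $E=\{o\}$ and assume \eqref{hyp} with $b<\infty$. Along a minimizing geodesic from $o$, the function $v=\Delta r/(m-1)$ satisfies $v_t+v^2\leq G$. Hence $(t^2v)_t\leq t^2G+1$, and so $tv\leq1+b$. It follows that $A/t^{N-1}$ is non-increasing for $N=m(1+b)$, and therefore that $NV-tA$ is non-negative and non-decreasing. Since $tA=mV\sigma/\rho$, this says that
\begin{equation}\label{mono}
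e^y\big(1+b-\sigma/\rho\big)\quad\text{is non-negative and non-decreasing.}
\end{equation}
In particular,
\begin{equation}\label{nu}
\nu:=\rho-(1-\beta)\sigma\geq0,\qquad m\sigma'=\nu-\beta\sigma,\qquad\beta:=\frac b{1+b}.
\end{equation}
For $b=\infty$, \eqref{nu} holds trivially with $\beta=1$.

\begin{proof}[Proof of Theorem \ref{th1}]
We first show that
\begin{equation}\label{first}
m(\sigma(0)-1)\leq C\sqrt m\,\beta.
\end{equation}
Let $k$ be a translate of $k_1$ and let $F(y)=\int_{-\infty}^yk$. Write $\bar\sigma=\int\sigma k$, $\bar\nu=\int\nu k$, and
\[
\eta_-=\frac{F(0)}{mk(0)},\qquad\eta_+=\frac{1-F(0)}{mk(0)}.
\]
Since $k$ is log-concave, $F/k$ is non-decreasing and $(1-F)/k$ is non-increasing. Therefore, by \eqref{nu},
\begin{equation}\label{mills}
\sigma(0)=\bar\sigma+\int_{-\infty}^0\sigma'F-\int_0^\infty\sigma'(1-F)\leq\bar\sigma+\eta_-\bar\nu+\eta_+\beta\bar\sigma.
\end{equation}
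By \eqref{avg}, $\bar\nu\leq1-(1-\beta)\bar\sigma$ and $\bar\sigma\leq1$. If $\eta_-\leq1$, we conclude that $\sigma(0)\leq1+(\eta_-+\eta_+)\beta$, that is,
\[
m(\sigma(0)-1)\leq\beta/k(0).
\]
For large $m$ we place the maximum of $k$ at $0$. Stirling's formula gives $k(0)\sim(2\pi(p-1)m)^{-1/2}$, so that $\eta_-\leq1$ and \eqref{first} holds. For each of the finitely many other dimensions, some translate has $\eta_-\leq1$, because $F/k\to(1+p'/m)^{-1}$ at $-\infty$. This proves \eqref{first}, and with it \eqref{main} when $b\leq1/m$ or $m<m_0$.

Suppose now that $b>1/m$, $m\geq m_0$ and $\sigma(0)\geq1$. By \eqref{nu}, for $y>0$,
\[
\rho\geq(1-\beta)e^{-\beta y/m}\geq1-\beta-\beta y/m.
\]
Use \eqref{lin} with $w^j=e^{y/m}$ for $y\leq0$ and $w^j=e^{-\sqrt\beta y}$ for $y\geq0$. In view of \eqref{sigma},
\[
m(\sigma(0)-1)\leq C\Big(\frac1m+\sqrt\beta\Big)+\int_0^\infty\beta\Big(1+\frac ym\Big)e^{-\sqrt\beta y}dy\leq C\sqrt\beta.
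\]
Since $\beta\leq\min\{b,1\}$, the proof is complete.
\end{proof}

\begin{remark}
Suppose that the integral condition in \eqref{hyp} is replaced by $\limsup_{t\to\infty}t^{-1}\int_0^t\tau^2G\leq0$, as happens if $\Ric\geq-o(r^{-2})$. Then
\[
\liminf_{t\to\infty}V(B_t)/V(\B_t)\geq\theta,
\]
whether or not the limit exists. Indeed, given $b>0$, the argument for \eqref{mono}, run with $b/2$, shows that $\nu\geq0$ for large $y$. The negative part of $\nu$ is bounded, and it contributes $o(1)$ to \eqref{mills} as $t\to\infty$. We then let $b\to0$.
\end{remark}

\section{The case of large dimension}\label{s3}

We begin with the extremal profile. Since $R_0>1$, there is $y_1<0$ such that $1+b-be^{-y_1}=1/R_0$. Define Lipschitz functions $P$ and $\rho_*$ by
\begin{align*}
P&=1-(1-P_0)e^{y-y_1},&\rho_*&=\frac{p(1-P)}{1-P^p}&&\text{for }y\leq y_1,\\
P&=P_0,&\rho_*&=\frac1{1+b-be^{-y}}&&\text{for }y\geq y_1.
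\end{align*}
Integrating separately on the two sides of $y_1$, we find
\begin{equation}\label{ell}
\int_{-\infty}^0(\rho_*-1)\,dy=\ell_p(b).
\end{equation}
For $y<y_1$ the function $\rho_*$ is increasing and greater than $1$. Hence
\begin{equation}\label{Hstar}
1/\rho_*+(1/\rho_*)'\leq1+b,\quad\text{with equality for }y>y_1.
\end{equation}
The function $\alpha_*=P^{1-p}/\rho_*$ solves
\begin{equation}\label{ricc}
p(\alpha_*+\alpha_*')=1+(p-1)P^{-p}=1+(p-1)(\alpha_*\rho_*)^{p'}.
\end{equation}
For $y>y_1$ this follows from \eqref{P0} and \eqref{Hstar}. For $y<y_1$, differentiate $p(1-P)\alpha_*=P^{1-p}-P$ and use $P'=P-1$. Note that $\alpha_*$ converges exponentially to $1$ at $-\infty$, and to $\alpha_\infty=(1+b)P_0^{1-p}>1$ at $+\infty$.

Let $g$ solve $g+pg'=g/\alpha_*$ with $g(-\infty)=1$. It decays exponentially at $+\infty$. By \eqref{ricc}, the function $Q=g^{p'}\alpha_*^{1-p'}$ satisfies
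\begin{equation}\label{Q}
pQ'=\frac Q{\alpha_*}(1-P^{-p})=|g+pg'|^{p'}-(\rho_*g)^{p'}.
\end{equation}
For $y<y_1$ this reads $Q'/Q=P'/P$, so $Q=P$ there. As $Q$ is decreasing, the weight
\[
\psi:=\rho_*^{p'-1}g^{p'}=Q/P
\]
equals $1$ for $y\leq y_1$ and is at most $1$ everywhere.

\begin{proof}[Proof of Theorem \ref{th2}]
Put $e_m=e^{\min\{y,0\}/m}$ and $\chi=e_m^{1/p'}g$. We claim that
\[
I_m:=\int\Big(\E|\chi+Z\chi'|^{p'}-(\rho_*\chi)^{p'}\Big)dy\to0\quad\text{as }m\to\infty.
\]
On $y<0$, subtract from the integrand the function
\[
e_m\Big[\E\Big(1+\frac Z{mp'}\Big)^{p'}-1\Big],
\]
whose integral over $y<0$ tends to $p$. By \eqref{mom}, what remains is dominated by a fixed multiple of $|g-1|+|g'|+|\rho_*-1|$ on $y<0$, and of $g^{p'}$ on $y>0$. Dominated convergence and \eqref{Q} give $I_m\to p+p\int Q'=0$, as claimed. By \eqref{hardy} and the convexity of $\rho\mapsto\rho^{p'}$,
\begin{equation}\label{conv}
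\int e_m\psi(\rho-\rho_*)\,dy\leq I_m/p'.
\end{equation}

By \eqref{avg} and Fatou's lemma, $\liminf\sigma\leq1$ at both $\pm\infty$. Every value of $\sigma$ greater than $1$ is thus bounded by its value at a local maximum. So we may assume that $0$ is a local maximum, with $\sigma(0)>1$. Since $m\sigma'=\rho-\sigma$, the monotone function in \eqref{mono} is then at most $b$ at $0+$ and at least $b$ at $0-$. Hence it is at most $b$ for $y<0$ and at least $b$ for $y>0$. The proof of Theorem \ref{th1} gives $\sigma\leq1+C/m$, and we obtain
\[
\rho\leq\sigma\rho_*\leq(1+C/m)\rho_*\ \text{ on }(y_1,0),\qquad\rho\geq\sigma\rho_*\geq e^{-y/m}\rho_*\ \text{ on }(0,\infty).
\]
Now write
\begin{align*}
m(\sigma(0)-1)={}&\int_{-\infty}^0e_m(\rho_*-1)+\int_{\R}e_m\psi(\rho-\rho_*)\\
&+\int_{y_1}^0e_m(1-\psi)(\rho-\rho_*)+\int_0^\infty\psi(\rho_*-\rho).
\end{align*}
By \eqref{ell} and \eqref{conv}, the first line is at most $\ell_p(b)+I_m/p'$. The second is at most $C(p,b)/m$.
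\end{proof}

\section{The case of a pointwise curvature bound}\label{s4}

Here we apply Lemma \ref{lem} also to the distance from the solution of a variational problem. For any $E$ and any interval $I$, \eqref{lin} gives
\begin{equation}\label{int}
\int_I\rho\,dy\leq|I|+C,\qquad\operatorname*{ess\,inf}_I\rho\leq1+C|I|^{-2}\ \text{ if }|I|\geq2.
\end{equation}
For the first inequality take $w=1$ on $I$, with linear cut-offs of length one. For the second take a tent function supported in $I$.

\begin{proof}[Proof of Theorem \ref{th3}]
Set $L=(m/\kappa)^{1/3}$, so that $m\geq L^3$. By Theorem \ref{th1} with $b=\infty$, we may assume that $L$ exceeds any given constant depending on $p$. Rescale so that $V(B_t)=\theta\omega_m$. Then $t=\sigma(0)$, and we may assume that $1\leq t\leq1+C/m$. We shall prove that
\begin{equation}\label{claim}
\rho\leq1+CL^{-2}\quad\text{a.e. on }[-L,0].
\end{equation}
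Granting this, let $w=e^{y/(jm)}\min\{1,-y/L\}$ for $y\leq0$ and $w=0$ for $y>0$. Then \eqref{sigma} and \eqref{lin} give the desired estimate
\[
m(\sigma(0)-1)=\int(\rho-1)w^j+\int_{-L}^0(\rho-1)(e^{y/m}-w^j)\leq C/L.
\]

By \eqref{int}, the radius corresponding to $y=-m/4$ is at least $3/4-C/m\geq2/3$. Hence there is $t_1\in(1/2,2/3)$ with
\[
V(B_{t_1})\leq e^{-m/4}\theta\omega_m,\qquad\Per(B_{t_1})\leq6e^{-m/4}\theta\omega_m.
\]
Let $y_0\in[-L,0]$ satisfy $\rho(y_0)\geq1$, and let $t_0$ be the corresponding radius. For a.e.\ such $y_0$, the co-area formula gives $\Per(B_{t_0})/V(B_{t_0})=me^{-y_0/m}/\rho(y_0)$. Thus $\Omega_0=B_{t_0}\setminus B_{t_1}$ satisfies
\[
\Per(\Omega_0)<HV(\Omega_0),\qquad H:=m\Big(\frac1{\rho(y_0)}+\frac3{L^2}\Big).
\]

Choose a smooth open set $\Omega$ with
\[
\overline{\Omega_0}\subset\Omega\subset B_{5/4}\setminus B_{2/5},\qquad V(\Omega)\leq e\,\theta\omega_m.
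\]
Choose also a smooth function $\phi\leq H$ on $\Omega$ which equals $H$ on $\Omega_0$ and tends to $-\infty$ at $\partial\Omega$. Let $E$ minimize $\Per(E)-\int_E\phi$ among the subsets of $\Omega$. The minimum is negative, so $E$ is non-empty and $\Per(E)<HV(E)$.

The set $E$ stays away from $\partial\Omega$. Indeed, on a thin collar of $\partial\Omega$ the unit field $-\nabla\mathrm{dist}(\partial\Omega,\cdot)$ has divergence greater than $\phi$, so removing any part of $E$ lying in the collar would lower the functional. By standard regularity theory, \cite{Mag}, \cite{Mo}, we may take $E$ compact, with boundary smooth outside a closed set of dimension at most $m-8$. The regular part has outer mean curvature $\phi\leq H$. Any point of $\partial E$ which is nearest to an exterior point is regular, because its tangent cones are minimizing and lie in a half-space; see \cite[Appendix C]{Gr}.

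We use the subscript $E$ for the quantities of Section \ref{s2} associated with this set. Put $d_1=4L/m$. The $d_1$-neighbourhood of $E$ lies in $B_{2t}\setminus B_{t/4}$. By the Riccati inequality, the parallel hypersurfaces at distance at most $d_1$ have mean curvature at most
\[
H_1:=H+m\kappa d_1=H+4m/L^2
\]
before the cut locus. Hence $A_E-H_1V_E$ is non-increasing on $(0,d_1]$. It is initially negative, so $\rho_E\geq m/(sH_1)$ in this range.

Write $V(E)=\theta\omega_me^{y_E}$, where $y_E\leq1$, and let $I=[y_E,y_E+L]$. On $I$ we have $s\leq1+3L^{-2}\leq2$. By the first part of \eqref{int}, $I$ corresponds to distances at most $2(L+C)/m\leq d_1$ from $E$. The second part of \eqref{int} now gives
\[
\frac1{\rho(y_0)}+\frac7{L^2}=\frac{H_1}m\geq1-\frac C{L^2}.
\]
This proves \eqref{claim}.
\end{proof}

\section{Proof of the optimality}

We need perturbations of a cone whose Sobolev constant is under precise control, for non-radial functions as well. On $\R^m\setminus\{0\}$ let $s=|x|$ and $y=m\log s$. Denote by $\nabla^T$ the tangential gradient and by $d\vartheta^2$ the round metric of $\mathbb S^{m-1}$. Since points have zero $p$-capacity, it is enough to test \eqref{sob} with functions vanishing near the origin.

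\begin{lemma}\label{lem2}
Let $0<\lambda,\tau<1$, and put
\[
\zeta=\lambda/\cosh(\tau y),\qquad h=\zeta'/\zeta,\qquad\delta=1-\zeta.
\]
Let $\alpha>0$ with $\alpha-1\in C_c^\infty(\R)$. Define $\mu$ and $\rho$ by
\begin{equation}\label{rho}
\begin{gathered}
(p-1)\alpha^{p'}\mu^{1-p'}=p\alpha+q(\alpha'+h\alpha)-\delta^{-p/m}(1+h)^p,\\
\rho^{-p}=\delta^{p/q}+\zeta\mu,
\end{gathered}
\end{equation}
assuming that the right-hand side of the first equation has positive infimum. Then, for $u\in C_c^\infty(\R^m\setminus\{0\})$,
\begin{equation}\label{pert}
\|u\|_{L^q(\R^m)}^p\leq K^p\int_{\R^m}\rho^{-p}\big(u_s^2+\delta^{-2}|\nabla^Tu|^2\big)^{p/2}dx.
\end{equation}
\end{lemma}

\begin{proof}
Write $u=e^{-y/q}W$ and $DW=(q/m)\nabla_\vartheta W$. The sharp Euclidean inequality becomes
\[
S\|W\|_q^p\leq\int\big|(W-qW',DW)\big|^p
\]
on $\R\times\mathbb S^{m-1}$, with $S=S(m,p)$. Apply it to $\delta^{1/q}W$, regarded as a function of the stretched variable $\int dy/\delta$. The $L^q$ norm is unchanged. By convexity,
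\begin{align*}
S\|W\|_q^p&\leq\int\delta^{-p/m}\big|\big(\delta(W-qW')+\zeta(1+h)W,\,DW\big)\big|^p\\
&\leq\int\delta^{p/q}\big|(W-qW',DW/\delta)\big|^p+\int\delta^{-p/m}\zeta(1+h)^p|W|^p.
\end{align*}
Integration by parts and Young's inequality give
\begin{align*}
\int\zeta\big(p\alpha+q(\alpha'+h\alpha)\big)|W|^p&=p\int\zeta\alpha|W|^{p-2}W(W-qW')\\
&\leq\int\zeta\mu|W-qW'|^p+(p-1)\int\zeta\alpha^{p'}\mu^{1-p'}|W|^p.
\end{align*}
By \eqref{rho}, we deduce that $S\|W\|_q^p\leq\int\rho^{-p}|(W-qW',DW/\delta)|^p$, which is \eqref{pert}.
\end{proof}

Let $0<\varepsilon<1$ satisfy $\varepsilon\leq\inf\delta\rho^{m/(m-1)}$, and consider the metric
\begin{equation}\label{metric}
dt^2+f^2d\vartheta^2,\qquad dt=\rho\,ds,\qquad f=\varepsilon s\rho^{-1/(m-1)}.
\end{equation}
Its volume element is $\varepsilon^{m-1}dx$. By \eqref{pert}, it satisfies \eqref{sob} with $\theta=\varepsilon^{m-1}$, and $s,\rho$ have the same meaning as in Section \ref{s2}. Its sectional curvatures lie between $-f_{tt}/f$ and $(1-f_t^2)/f^2$. With $\varrho=\rho^{-m/(m-1)}$ we have
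\begin{equation}\label{curv}
f_t=\varepsilon(\varrho+\varrho'),\qquad f_{tt}=\frac{m\varepsilon}{s\rho}(\varrho'+\varrho'').
\end{equation}

We also need a simpler family. If $\gamma=\gamma(s)$ satisfies $\varepsilon\leq\gamma^{(m-p)/(m-1)}\leq1$, then the metric
\begin{equation}\label{gamma}
\gamma^2ds^2+\varepsilon^2\gamma^{2(p-1)/(m-1)}s^2d\vartheta^2
\end{equation}
satisfies, pointwise,
\begin{equation}\label{point}
d\mathrm{vol}=\varepsilon^{m-1}\gamma^pdx\leq\varepsilon^{m-1}dx,\qquad|\nabla u|^pd\mathrm{vol}\geq\varepsilon^{m-1}|\nabla u|_{\R^m}^pdx.
\end{equation}

\smallskip\noindent\emph{Smoothing the vertex.}
The functions $\rho-1$ and $\delta-1$ decay exponentially in $|y|$, with all their derivatives. Cut them off on intervals of length $1/\tau$, far from $y=0$. This changes the constant in \eqref{pert} arbitrarily little, and \eqref{metric} becomes the cone $ds^2+\varepsilon^2s^2d\vartheta^2$ near $0$ and near $\infty$.

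Replace a tiny ball of this cone by a smooth cap $dt^2+f^2d\vartheta^2$, with $f$ concave and $\varepsilon\leq f_t\leq1$. The cap has $\Sect\geq0$, and it is of the form \eqref{gamma}. To see this, extend $f$ linearly, put $k=(m-1)/(p-1)>1$, and define $s$ on the cap by
\[
\int_t^\infty f^{-k}=\int_s^\infty(\varepsilon x)^{-k}dx.
\]
Then $\gamma=dt/ds=(f/\varepsilon s)^k$, and $\varepsilon\leq f_t\leq1$ gives $\varepsilon\leq(f/\varepsilon s)^{k-1}\leq1$. By \eqref{point}, the Sobolev inequality survives with the same constant. Outside the cap, distances from the pole decrease by an arbitrarily small amount, and volumes of balls change arbitrarily little.

It therefore suffices to prove Theorem \ref{th4}, with some margin, for the singular metrics \eqref{metric} and \eqref{gamma}.

\begin{proof}[Proof of Theorem \ref{th4}]
\emph{Parts} (i) \emph{and} (ii) \emph{for large $m$.}
Fix $\varepsilon=1/\Lambda$. Here all constants may depend on $p$ and $\Lambda$. Choose $\phi\in C_c^\infty(\R)$ with $2(p-1)\phi(0)>\int\phi^2$. Then choose $\tau_0>0$ so small that
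\[
\Phi(x)=\phi_x-\frac{\big(\phi+(p-1)\tau_0\tanh(\tau_0x)\big)^2}{2(p-1)}\quad\text{satisfies}\quad\int_{-\infty}^0\frac{\Phi(x)}{\cosh(\tau_0x)}\,dx>0.
\]
Apply Lemma \ref{lem2} with $\lambda$ small, $\tau=\tau_0/L$ and $\alpha=1+\phi(y/L)/L$. Here $L_0\leq L\leq\sqrt m/L_0$, and $L_0$ is a large constant. Expanding \eqref{rho} in $1/L$ and $1/m$, we obtain
\[
\rho-1=\frac\zeta{L^2}\Big(\Phi(y/L)+O\Big(\frac1L+\frac{L^2}m\Big)\Big),\qquad|\rho'|+|\rho''|\leq\frac{C\zeta}{L^3}.
\]
By \eqref{sigma}, if $L_0$ is large then
\begin{equation}\label{gain}
m\log\sigma(0)\geq c\lambda/L.
\end{equation}
For small $\lambda$, the restriction on $\varepsilon$ holds, $|f_t|\leq1$, and $t$ is comparable to $s$. Also $\zeta\leq2\lambda\min\{s,1/s\}^2$, since $\tau_0m/L\geq2$. From \eqref{curv},
\[
\int_0^\infty t\,\Big|\frac{f_{tt}}f\Big|\,dt\leq\frac{C\lambda}{L^2},\qquad\Big|\frac{f_{tt}}f\Big|\leq\frac{C\lambda m}{L^3}(1+t)^{-4}.
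\]
These bounds are preserved by the cut-off above, and the cap adds no negative curvature. For (i) we take
\[
L=\max\big\{L_0,\min\{b^{-1/2},\sqrt m/L_0\}\big\},\qquad\lambda=c\min\{1,bL^2\},
\]
and $G=(f_{tt}/f)_+$. For (ii) we take $L=\max\{L_0,(m/\kappa)^{1/3}\}$ and $\lambda=c$. In both cases \eqref{gain} is the required estimate.

\smallskip\emph{Parts} (i) \emph{and} (ii) \emph{in the remaining dimensions.}
There are finitely many of these, so constants may now depend on $m$. Take \eqref{gamma} with $\varepsilon=1/\Lambda$ and $\gamma=1-\lambda\phi$, where $\lambda$ is small and $\phi\geq0$ is a non-zero smooth function supported in $(p^{-1/(m-1)},1)$. By \eqref{point}, \eqref{sob} holds with $\theta=\varepsilon^{m-1}$. The ball $B_t=\{s<1\}$ has radius $t=1-\lambda\int\phi$, and
\[
\frac{V(B_t)}{\theta V(\B_t)}=1-\lambda m\int\phi\,(ps^{m-1}-1)\,ds+O(\lambda^2)\leq1-c\lambda.
\]
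Moreover $|f_t|\leq1$, and $f_{tt}/f=O(\lambda)$ has fixed compact support. We take $\lambda=c\min\{b,1\}$ for (i) and $\lambda=c$ for (ii).

\smallskip\emph{Part} (iii).
For a positive function $\alpha$ with $p(\alpha+\alpha')>1$, set
\[
\rho_\alpha^{p'}=\frac{p(\alpha+\alpha')-1}{(p-1)\alpha^{p'}},\qquad H_\alpha=\frac1{\rho_\alpha}+\Big(\frac1{\rho_\alpha}\Big)'.
\]
By \eqref{ricc} and \eqref{Hstar}, $\rho_{\alpha_*}=\rho_*$ and $H_{\alpha_*}\leq1+b$. The bound $H_\alpha\leq1+b$ also holds for every constant $\alpha\in[1,\alpha_\infty]$, because $(p\alpha-1)/\alpha^{p'}$ is decreasing for $\alpha\geq1$.

We modify $\alpha_*$ as follows. First make it constant near $\pm\infty$. Then, far to the right, let it descend slowly from $\alpha_\infty$ to $1$. Finally mollify it near $y_1$. The last operation almost preserves the bound, since $\alpha_*\in C^{1,1}$ and $H_\alpha$ is affine in $\alpha''$. We obtain $\alpha$ with $\alpha-1\in C_c^\infty(\R)$ and
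\[
\sup H_\alpha<1+b+\eta,\qquad\int_{-\infty}^0(\rho_\alpha-1)\,dy>\ell_p(b)-\eta.
\]

Use this $\alpha$ in Lemma \ref{lem2}. For fixed $\lambda$ and small $\tau$, the function $\rho-1$ converges in $C^1\cap L^1$ as $m\to\infty$. The limit $\rho_\infty$ is given by \eqref{rho} with $q=p$ and $1/m=0$. As $\lambda\to1$ and $\tau\to0$, we have $\rho_\infty\to\rho_\alpha$ in $C^1$ on bounded intervals. Off the support of $\alpha-1$,
\[
|\rho_\infty-1|+|\rho_\infty'|\leq C\tau^2\zeta,
\]
and the integral of the right-hand side is $O(\tau)$. We can therefore fix $\lambda$ and $\tau$ so that, for all large $m$,
\[
m\log\sigma(0)>\ell_p(b)-\eta,\qquad v:=\frac{tf_t}f=\sigma\Big(\frac1\rho+\frac m{m-1}\Big(\frac1\rho\Big)'\Big)<1+b+\eta.
\]
Here we used $\sigma=1+O(1/m)$. Since $v-1=O(\zeta+1/m)$ and $dt=\rho s\,dy/m$,
\[
\frac1t\int_0^tx^2\,\frac{f_{tt}}f(x)\,dx=v(t)-1+\frac1t\int_0^t(v(x)-1)^2dx\leq b+\eta+O(1/m).
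\]

Finally, choose $\varepsilon$ small enough to be admissible in \eqref{metric} and to give $f_t^2-ff_{tt}\leq1/2$. Then $\Sect\geq-f_{tt}/f$. After smoothing, take $G=0$ on the cap and $G=f_{tt}/f$ elsewhere. This proves the assertion with $b+2\eta$ in place of $b$ in \eqref{hyp}. Since $\ell_p$ is continuous and $\eta$ is arbitrary, (iii) follows.
\end{proof}

\end{document}
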